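\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp instability estimates in radiative transfer]{Sharp instability estimates for the recovery of absorption in radiative transfer with small Knudsen number}
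\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of an $H^\gamma$ absorption coefficient from the angularly averaged albedo operator, with noise level $t$ in the $H^s\to H^{-s}$ norm and Knudsen number $\eps$. We show that the modulus of continuity is at least $c\min\{|\log t|^{-\gamma},(e^{c/\eps}t)^{\theta}\}$, where $\theta=\gamma/(\gamma+2s+d/2)$. This improves both exponents in a theorem of Dematt\`e, Felisi, R\"uland and Vel\'azquez, and extends the logarithmic regime from polynomially to exponentially small noise. Both exponents are optimal. For $d\ge3$ the modulus is comparable to $|\log t|^{-\gamma}$ whenever $t\ge e^{-c/\eps}$. For generic $\eps$ and small coefficients it is comparable to $t^\theta$. For angularly resolved data we obtain two-sided bounds for all $t$ and $\eps$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
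This article is concerned with how much can be learned about an absorber inside a strongly scattering medium from noisy boundary data. We identify the logarithmic rate and the H\"older rate that compete in this problem, and we show that the former persists down to exponentially small noise.

Let $D\subset\R^d$, $d\ge2$, be a bounded convex domain with smooth boundary and outer normal $n_x$. Let $\Omega=S^{d-1}$, and let $\av{\cdot}$ be the average over $\Omega$ with respect to the uniform probability measure $\mu$. We equip $\Gamma_\pm=\{(x,v)\in\partial D\times\Omega:\pm v\cdot n_x>0\}$ with the measure $d\nu=|v\cdot n_x|\,dx\,d\mu(v)$. With Knudsen number $\eps=K_n\in(0,1]$, unit scattering coefficient and absorption $\sigma\ge0$, the radiative transfer equation reads
\begin{equation}\label{eq:rte}
v\cdot\nabla u+\Big(\eps\sigma+\frac1\eps\Big)u=\frac1\eps\av u\ \text{ in }D\times\Omega,\qquad u=F\ \text{ on }\Gamma_-.
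\end{equation}
Our main object is the \emph{averaged} albedo operator, which acts on isotropic data $F=f(x)$. We also consider the \emph{resolved} albedo operator, which acts on all $F\in L^2(\Gamma_-)$. They are defined by
\[
\Lambda_\sigma f=\eps^{-1}\av{(v\cdot n_x)u}|_{\partial D},\qquad \cA_\sigma F=\eps^{-1}u|_{\Gamma_+}.
\]

\subsection{Main results}
Fix a compact set $K\subset D$ with non-empty interior, and numbers $M>0$, $\gamma>d/2$ and $s\ge0$. Put
\begin{gather*}
\cS=\{\sigma\in H^\gamma(D):\ \sigma\ge0,\ \supp\sigma\subset K,\ \|\sigma\|_{H^\gamma(D)}\le M\},\\
\omega_\eps(t)=\sup\{\|\sigma_1-\sigma_2\|_{L^2(D)}:\ \sigma_1,\sigma_2\in\cS,\ \|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{H^s(\partial D)\to H^{-s}(\partial D)}\le t\}.
\end{gather*}
Thus $\omega_\eps$ is the smallest non-decreasing modulus for which a stability estimate holds on $\cS$. Let $s_1=\frac92+\lfloor\frac d2\rfloor$. For $d\ge 3$, $s>2d+s_1$ and $\gamma>\lfloor\frac d2\rfloor+3$, Dematt\`e, Felisi, R\"uland and Vel\'azquez \cite[Theorem 1.1]{DFRV26} prove that, for small $t$,
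\begin{equation}\label{eq:old}
\omega_\eps(t)\gtrsim\min\big\{|\log t|^{-2\gamma},\ \eps^{-\gamma/(s-s_1)}t^{8\gamma/(s-s_1)}\big\}\,|\log t|^{-\gamma/d}.
\end{equation}
(That theorem has a second formulation, whose exponents do not involve $\gamma$. We compare with \eqref{eq:old}, which is the one derived in its proof.) Our main result is the following.

\begin{thm}\label{thm:main}
Let $\theta=\gamma/(\gamma+2s+d/2)$. There is $c>0$, depending only on $D,K,M,\gamma,s$, such that for all $\eps\in(0,1]$ and $t\in(0,\frac12]$,
\[
\omega_\eps(t)\ge c\min\big\{|\log t|^{-\gamma},\ (e^{c/\eps}t)^{\theta}\big\}.
\]
\end{thm}

Compared with \eqref{eq:old}, both exponents are smaller, the extra logarithm is gone, and the ranges of $s$, $\gamma$ and $d$ are larger. The main gain is the factor $e^{c/\eps}$ in place of a power of $1/\eps$: no H\"older behaviour can be seen unless $t<e^{-c/\eps}$. The next theorem shows that neither exponent can be lowered.

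\begin{thm}\label{thm:upper}
\textup{(i)} Let $d\ge3$. There is $C=C(D,K,M,\gamma,s)$ such that for all $\eps\in(0,1]$ and $t\in(0,\frac12]$,
\[
\omega_\eps(t)\le C\big(|\log t|^{-\gamma}+\eps^\gamma\big).
\]
In particular, $\omega_\eps(t)\asymp|\log t|^{-\gamma}$ for $e^{-c/\eps}\le t\le\frac12$, uniformly in $\eps$.

\textup{(ii)} Let $d\ge2$. There is a set $\mathcal E\subset(0,1]$, with no accumulation point other than $0$, such that the following holds. For $\eps\in(0,1]\setminus\mathcal E$ there are $M_\eps,C_\eps>0$ such that $\omega_\eps(t)\le C_\eps t^\theta$ for all $t>0$ whenever $M\le M_\eps$.
\end{thm}

Let $\omega^{\rm res}_\eps$ be defined like $\omega_\eps$, with the norm $\|\cA_{\sigma_1}-\cA_{\sigma_2}\|_{L^2(\Gamma_-)\to L^2(\Gamma_+)}$. For these data we describe the whole transition.

\begin{thm}\label{thm:res}
Let $d\ge3$ and $\theta_0=\gamma/(\gamma+1/2)$. There are $c,C>0$, depending only on $D,K,M,\gamma$, such that for all $\eps\in(0,1]$ and $t\in(0,\frac12]$,
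\[
c\min\big\{|\log t|^{-\gamma},(e^{c/\eps}t)^{\theta_0}\big\}\le\omega_\eps^{\rm res}(t)\le C\min\big\{|\log t|^{-\gamma},(e^{C/\eps}t)^{\theta_0}\big\}.
\]
\end{thm}

We do not prove the analogous bound $\omega_\eps(t)\le C(e^{C/\eps}t)^\theta$ for averaged data and arbitrary $M$. It would imply global uniqueness for $\Lambda_\sigma$, which to our knowledge is open; see \cite[Sec.~1]{ZZ19}. Nor do we identify the constants in the exponentials.

\subsection{Outline of the proof}
We use neither entropy estimates nor a diffusion expansion. Theorem~\ref{thm:main} comes from explicit pairs $\sigma_\pm$ that oscillate at frequency $N$ and differ by half a period.

In the first family, a rotation by $\pi/N$ exchanges $\sigma_+$ and $\sigma_-$. The two media then respond in exactly the same way to angular modes below $N/2$. The higher modes are damped by $e^{-c\min\{N,1/\eps\}}$ before they reach the absorber. In the second family, used when $N$ is exponentially large in $1/\eps$, the coefficients are single wave packets. To every order in the Born series they can only be told apart by oscillating data. The leading term is then ballistic, and it produces the exponent $\theta$.

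For Theorem~\ref{thm:upper}(i) we show that averaged data determine resolved data up to an error $e^{-c/\eps}$ (Corollary~\ref{cor:flux}). We then construct complex geometrical optics (CGO) solutions of \eqref{eq:rte} with frequencies up to $c/\eps$. Theorem~\ref{thm:upper}(ii) follows because the linearized problem is a compact perturbation of the X-ray transform.

\subsection{Comparison with the literature}
The loss of stability as $\eps\to0$ was studied in \cite{CLW18} for the linearized problem. Zhao and Zhong \cite{ZZ19} proved nonlinear lower bounds in a ball, and \cite{DFRV26} treats general geometries by building on \cite{KRS21}. Both works use the entropy method of Mandache \cite{M01}, and in both the transition occurs at a noise level polynomial in $\eps$. Mandache also gave an explicit complex-valued potential with angular oscillation. Our first family is a real-valued relative of that example.

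For resolved data, H\"older stability comes from isolating the ballistic part \cite{CS99,BJ08}. Lai, Li and Uhlmann \cite{LLU19} showed that the constant is at most $e^{C/\eps}$. The H\"older upper bound in Theorem~\ref{thm:res} is their argument in our norms. What is new there is the lower bound and the uniform logarithmic upper bound. For averaged data, the earlier positive results known to us concern small optical parameters and linearizations \cite{BLM08}.

Section~\ref{sec:diff} follows the scheme of Sylvester--Uhlmann \cite{SyU87} and Alessandrini \cite{A88}. It uses H\"ahner's periodic construction \cite{H96} and the classical exponential solutions of transport theory \cite{CZ67}. Exponents that grow with the smoothness, and the absorption of CGO remainders through their Fourier decay, appear for the Schr\"odinger equation in \cite{No11,AS19}. A limited range of CGO frequencies also occurs in the discrete Calder\'on problem \cite{EG11}. The use of analytic Fredholm theory for generic injectivity is borrowed from \cite{StU08}.

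\subsection{Outline of the article}
Section~\ref{sec:prelim} collects estimates for the forward problem. The two families of examples are analysed in Sections~\ref{sec:rot} and~\ref{sec:packet}. Sections~\ref{sec:diff} and~\ref{sec:transport} contain the upper bounds, and Section~\ref{sec:proofs} assembles the theorems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$ depend only on $D,K,M,\gamma,s$, and $\|\cdot\|$ is an $L^2$ norm. We write
\[
u^\perp=u-\av u,\qquad \check u(x,v)=u(x,-v),\qquad Lu=\eps v\cdot\nabla u+u^\perp.
\]
Balls $B_r$ are centred at $0$. After a translation, $B_{4r}\subset K$ for some fixed $r>0$. Coefficients are extended by zero, and they are uniformly bounded and continuous since $\gamma>d/2$. We let $P_\lambda$ be the spectral projection of $\sqrt{-\Delta_{\partial D}}$ onto $[0,\lambda]$.

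We write $Xq(x,y)=\int_{[x,y]}q$. For $q$ supported in a fixed compact set, the X-ray transform, given by integration over whole lines, satisfies \cite[Theorem II.5.1]{Na86}
\begin{equation}\label{eq:xray}
\|Xq\|_{L^2(\text{lines})}\asymp\|q\|_{H^{-1/2}(\R^d)}.
\end{equation}

\subsection{Radiative transfer and the albedo operators}
For bounded $\sigma\ge0$ consider $(L+\eps^2\sigma)u=\eps^2S$ with $u|_{\Gamma_-}=F$. Let $\ell=\ell(x,v)$ be the distance from $x$ to $\partial D$ in the direction $-v$, and let $E_\sigma=e^{-\eps X\sigma}$. Integration along characteristics gives
\begin{gather}
u=b_\sigma F+T_\sigma(\av u+\eps^2S),\label{eq:char}\\
b_\sigma F=e^{-\ell/\eps}E_\sigma(x,x-\ell v)F(x-\ell v,v),\qquad
T_\sigma S=\frac1\eps\int_0^\ell e^{-t/\eps}E_\sigma(x,x-tv)S(x-tv,v)\,dt.\notag
\end{gather}
On isotropic functions, $\cP_\sigma=\av{T_\sigma\,\cdot}$ and $\cB_\sigma=\av{b_\sigma\,\cdot}$ have the kernels
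\[
\cP_\sigma(x,y)=\frac{e^{-|x-y|/\eps}E_\sigma(x,y)}{|\Omega|\,\eps|x-y|^{d-1}},\qquad
\cB_\sigma(x,y)=\frac{e^{-|x-y|/\eps}E_\sigma(x,y)\,n_y\cdot(y-x)}{|\Omega|\,|x-y|^{d}}.
\]
With $\ell_D=\operatorname{diam}D$, we have $\|\cP_\sigma\|\le1-e^{-\ell_D/\eps}$ on every $L^p(D)$. Hence the solution exists and is unique. For non-negative data it is non-negative and decreasing in $\sigma$. We write it as $u=u_\sigma^F+G_\sigma S$. Integration by parts gives
\begin{equation}\label{eq:green}
\frac1\eps\int_{\Gamma_+}(G_\sigma S)\check F\,d\nu=\int_D\av{S\check u_\sigma^F},\qquad \int_D\av{\check S'G_\sigma S}=\int_D\av{\check SG_\sigma S'}.
\end{equation}

\begin{lem}\label{lem:bounds}
For $1\le p\le\infty$, with constants depending only on $d$ and an upper bound for $\ell_D$,
\begin{gather*}
\|u^F_\sigma\|_{L^p(D\times\Omega)}\lesssim\|F\|_{L^p(\Gamma_-)},\qquad \|(I-\cP_\sigma)^{-1}\|_{L^p\to L^p}\lesssim\eps^{-2},\\
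\|G_\sigma S\|_{L^p(D\times\Omega)}+\eps^{-1}\|G_\sigma S\|_{L^p(\Gamma_+)}\lesssim\|S\|_{L^p(D\times\Omega)}.
\end{gather*}
Moreover, $\|u_\sigma^F\|_{L^2(\Gamma_+)}\le\|F\|_{L^2(\Gamma_-)}$.
\end{lem}
\begin{proof}
Comparison with constants gives $|u_\sigma^F|\le\|F\|_\infty$. For $x_0\in\partial D$ let $y=(x_0-x)\cdot n_{x_0}\in[0,\ell_D]$ and $\varphi=y(2\ell_D-y)$. The function
\[
U=\varphi-\eps v\cdot\nabla\varphi+\eps^2(v\cdot\nabla)^2\varphi+(2\ell_D+2)\eps
\]
satisfies $U\ge0$, $LU=2\eps^2/d$ and $U(x_0,v)\lesssim\eps$. Hence $|G_\sigma S|\le\frac d2U\|S\|_\infty$. This proves the bounds on $u_\sigma^F$ and $G_\sigma$ for $p=\infty$. The case $p=1$ follows by the duality \eqref{eq:green}, and the other cases by interpolation. Next, $(I-\cP_\sigma)^{-1}\phi=\phi+\eps^{-2}\av{G_\sigma\phi}$. The last claim follows on multiplying the equation by $\bar u$.
\end{proof}

Let $q=\sigma_1-\sigma_2$. Since $u^F_{\sigma_1}-u^F_{\sigma_2}=-G_{\sigma_2}(qu^F_{\sigma_1})$, identity \eqref{eq:green} gives
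\begin{equation}\label{eq:aless}
\fa(F_1,F_2):=\int_{\Gamma_+}\big((\cA_{\sigma_1}-\cA_{\sigma_2})F_1\big)\check F_2\,d\nu=-\int_Dq\,\av{u_{\sigma_1}^{F_1}\check u_{\sigma_2}^{F_2}}.
\end{equation}
Exchanging $\sigma_1$ and $\sigma_2$ shows that $\fa$ is symmetric. On isotropic data it is the bilinear form of $\Lambda_{\sigma_1}-\Lambda_{\sigma_2}$. Therefore
\begin{equation}\label{eq:compare}
\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{H^s\to H^{-s}}\lesssim\|\cA_{\sigma_1}-\cA_{\sigma_2}\|=\|\fa\|\lesssim\|q\|_\infty.
\end{equation}

\begin{lem}\label{lem:energy}
Let $\chi$ be real and Lipschitz. Suppose that $Lu=\eps^2S$ on $\supp\chi$ and that $\chi u=0$ on $\Gamma_-$. Then
\[
\|\chi u^\perp\|^2+\eps\|\chi u\|^2_{L^2(\Gamma_+)}\le4\eps^2\|u\nabla\chi\|^2+2\eps^2\|\chi S\|\,\|\chi u\|.
\]
\end{lem}
\begin{proof}
Multiplying by $\chi^2\bar u$ and integrating gives
\[
\|\chi u^\perp\|^2+\frac\eps2\|\chi u\|_{L^2(\Gamma_+)}^2\le\eps^2\|\chi S\|\|\chi u\|+\eps\int\chi\nabla\chi\cdot\av{v|u|^2}.
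\]
Since $\av v=0$, we have $|\av{v|u|^2}|\le2\|u\|_{L^2(\Omega)}\|u^\perp\|_{L^2(\Omega)}$. Young's inequality concludes the proof.
\end{proof}

\subsection{The integral equation and its symbol}
\begin{lem}\label{lem:interior}
Let $K_1,K_2\subset D$ be fixed compact sets with $K_1\subset\operatorname{int}K_2$.

\textup{(a)} If $\rho=\cP_\sigma\rho+\phi$, then
\[
\|\rho\|_{L^\infty(K_1)}+\sup_{z\in K_1}\|T_\sigma\rho(z,\cdot)\|_{L^2(\Omega)}\lesssim\eps^{-C}\big(\|\phi\|_{L^2(D)}+\|\phi\|_{L^\infty(K_2)}\big).
\]

\textup{(b)} The operator $\cB_0:L^2(\partial D)\to L^2(D)$ is compact, and for $0<h<1$,
\[
\|\cB_0f\|_{L^2(D)}+\|\cB_0f\|_{L^\infty(K_2)}\lesssim h^{1/(2d)}\|f\|+h^{-d}\|f\|_{H^{-1}}.
\]
\end{lem}
\begin{proof}
(a) Lemma~\ref{lem:bounds} bounds $\rho$ in $L^2(D)$. The kernel of $\cP_\sigma$ is $\lesssim\eps^{-1}|x-y|^{1-d}$. So each use of the equation lowers the local integrability exponent $1/p$ by any amount less than $1/d$, on a slightly smaller compact set. Finitely many steps give an $L^\infty$ bound near $K_1$. Then use $\av{|T_\sigma\rho|^2}\le\cP_0|\rho|^2$.

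(b) We have $\cB_01\le1$. The integral of $|x-y|^{1-d}$ over the layer $\{\dist(x,\partial D)<h\}$ is $\lesssim h^{1/d}$. By Schur's test, the part of $\cB_0$ with values in this layer has norm $\lesssim h^{1/(2d)}$. For $x$ outside the layer, $\|\cB_0(x,\cdot)\|_{H^1(\partial D)}\lesssim h^{-d}$.
\end{proof}

On $\R^d$ we use $TS=\eps^{-1}\int_0^\infty e^{-t/\eps}S(x-tv,v)\,dt$ and $\cP=\av{T\,\cdot}$. The operator $I-\cP$ is the Fourier multiplier $m(i\eps\xi)$, where $m(z)=1-\av{(1+v\cdot z)^{-1}}$.

\begin{lem}\label{lem:symbol}
If $z\in\mathbb C^d$ and $|\re z|\le\frac12$, then $|m(z)|\gtrsim\min\{|z\cdot z|,1\}$. If in addition $z\cdot z=0$, then $m(z)=0$.
\end{lem}
\begin{proof}
Let $w=z\cdot z$, so that $\re w\le\frac14$. For real $z$, symmetry gives $m(z)=-w\av{v_1^2/(1-wv_1^2)}$. By analytic continuation this holds whenever $|\re z|<1$. The numbers $1/(1-wv_1^2)$ lie in a single closed quadrant and have modulus at least $1/(1+|w|)$. Hence $|m(z)|\gtrsim|w|/(1+|w|)$.
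\end{proof}

\section{Instability from rotational symmetry}\label{sec:rot}
\begin{prop}\label{prop:rot}
For every integer $N\ge1$ there are $\sigma_\pm\in\cS$ such that $\|\sigma_+-\sigma_-\|\gtrsim N^{-\gamma}$ and, for all $\eps\in(0,1]$,
\[
\|\cA_{\sigma_+}-\cA_{\sigma_-}\|\lesssim N^{-\gamma}\min\{1,\eps^{-1}N^{-1/2}\}\,e^{-c\min\{N,1/\eps\}}.
\]
\end{prop}

Let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane, and let $R_\alpha$ be the rotation by $\alpha$ in that plane. We say that $u$ has \emph{mode} $k$ if $u(R_\alpha x,R_\alpha v)=e^{ik\alpha}u(x,v)$ for all $\alpha$. The orthogonal projection $\Pi$ onto the modes $|k|\ge N/2$ commutes with $L$.

\begin{lem}\label{lem:agmon}
If $Lu=0$ in the shell $O=\{r<|x|<4r\}$, then
\[
\|\Pi u\|_{L^2(\{2r<|x|<3r\}\times\Omega)}\lesssim e^{-c\min\{N,1/\eps\}}\|u\|_{L^2(O\times\Omega)}.
\]
\end{lem}
\begin{proof}
Let $\chi$ be radial and Lipschitz, with compact support in $O$. Put $U=\chi\Pi u$, $\phi=\av U$ and $S=(v\cdot\nabla\chi)\Pi u$, so that $LU=\eps S$. Lemma~\ref{lem:energy} gives $\|U^\perp\|\le2\eps\|\Pi u\,\nabla\chi\|$.

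The Fourier transform $\hat\phi$ contains only modes $|k|\ge N/2$. Hence, for $\lambda=N/(16r)$,
\[
\|\hat\phi\|_{L^2(B_\lambda)}\le\frac2N\|\partial_\vartheta\hat\phi\|_{L^2(B_\lambda)}\le\frac{2\lambda}N\|\nabla\hat\phi\|\le\frac12\|\hat\phi\|.
\]
Multiplying $LU=\eps S$ by $v$ and averaging gives
\[
\tfrac{i\eps}{d}\,\xi\hat\phi=\eps\av{v\hat S}-\av{v(1+i\eps v\cdot\xi)\hat U^\perp}.
\]
Using this for $|\xi|\ge\lambda$, we find $\|\phi\|\lesssim(1+\frac1{\eps N})\|U^\perp\|+\frac1N\|S\|$. Therefore
\[
\|\chi\Pi u\|\lesssim(\eps+1/N)\|\Pi u\,\nabla\chi\|.
\]
Now take the Agmon-type weight $\chi=e^\varphi-1$, with $\varphi=\tau(r-\big||x|-\frac52r\big|)_+$. On $O$ we get
\[
\|e^\varphi\Pi u\|\le\|u\|+C(\eps+1/N)\tau\|e^\varphi\Pi u\|.
\]
For $\tau=c\min\{N,1/\eps\}$ the last term can be absorbed. Since $\varphi\ge\tau r/2$ on the inner shell, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rot}]
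Let $\chi\ge0$ be smooth, non-zero and invariant under all $R_\alpha$, with support in $B_r\cap\{x_1^2+x_2^2>r^2/4\}$. Choose $A$ so large that $\Phi=\vartheta+A|x|^2$ has Hessian at least $I$ on this set. Put
\[
\sigma_\pm=c_0N^{-\gamma}\chi\,(1\pm\cos N\Phi),\qquad q=\sigma_+-\sigma_-.
\]
Then $\sigma_\pm\in\cS$ for small $c_0$, and $\|q\|=\sqrt2\,c_0N^{-\gamma}\|\chi\|$. For a ball $B=B_{r'}$ with $2r<r'<3r$, let $\fa^B$ be the form \eqref{eq:aless} for $\sigma_\pm$ on the domain $B$.

\emph{Step 1: Low modes cancel.} Let $F_1,F_2$ have modes $k_1,k_2$ with $|k_j|<N/2$. Both coefficients are invariant under $R_{2\pi/N}$, so $\fa^B(F_1,F_2)=e^{2\pi i(k_1+k_2)/N}\fa^B(F_1,F_2)$. They are exchanged by $R_{\pi/N}$, so $\fa^B(F_1,F_2)=-e^{\pi i(k_1+k_2)/N}\fa^B(F_1,F_2)$. As $|k_1+k_2|<N$, it follows that $\fa^B(F_1,F_2)=0$.

\emph{Step 2: The size of $\fa^B$.} By \eqref{eq:compare}, $\|\fa^B\|\lesssim N^{-\gamma}$. Next let $Q(x,v)=\int_0^\infty q(x-tv)\,dt$. A line meets the set on which $\Phi$ was made convex in at most two intervals. Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St93} therefore gives $|Q|\lesssim N^{-\gamma-1/2}$. Since $v\cdot\nabla Q=q$, the two solutions $u,w$ in \eqref{eq:aless} satisfy
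\[
\int_Bq\av{u\check w}=\int_{\Gamma_+(B)}Qu\check w\,d\nu-\int_B\av{Q\,v\cdot\nabla(u\check w)}.
\]
The equation gives $\|v\cdot\nabla u\|\lesssim\eps^{-1}\|u\|$, and likewise for $w$. By Lemma~\ref{lem:bounds}, $\|\fa^B\|\lesssim\eps^{-1}N^{-\gamma-1/2}$.

\emph{Step 3: Passage to $D$.} Let $F_1,F_2\in L^2(\Gamma_-)$ have norm one, and let $F_1',F_2'$ be the incoming traces on $\partial B$ of $u^{F_1}_{\sigma_+}$ and $u_{\sigma_-}^{F_2}$. By Lemmas~\ref{lem:bounds} and~\ref{lem:agmon} and Fubini's theorem, we can choose $r'$ so that
\[
\|F'_j\|\lesssim1,\qquad \|\Pi F'_j\|\lesssim e^{-c\min\{N,1/\eps\}}\qquad(j=1,2).
\]
By \eqref{eq:aless} and Step 1,
\[
\fa(F_1,F_2)=\fa^B(F'_1,F'_2)=\fa^B(\Pi F'_1,F'_2)+\fa^B((I-\Pi)F'_1,\Pi F'_2).
\]
Step 2 concludes the proof.
\end{proof}

\section{Instability from wave packets}\label{sec:packet}
\begin{prop}\label{prop:packet}
Let $c_1>0$. There are $N_0,c>0$ such that for all $\eps\in(0,1]$ and $N\ge\max\{N_0,e^{c_1/\eps}\}$ there are $\sigma_\pm\in\cS$ with
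\[
\|\sigma_+-\sigma_-\|\gtrsim N^{-\gamma},\qquad\|\Lambda_{\sigma_+}-\Lambda_{\sigma_-}\|_{H^s\to H^{-s}}\lesssim e^{-c/\eps}N^{-\gamma-2s-d/2}.
\]
\end{prop}

Throughout this section $\eps^{-1}\lesssim\log N$, constants may depend on $c_1$, and $G=G_0$.

\subsection{Construction of the coefficients}
Put $\beta=\gamma-d/2>0$ and $\beta_1=\frac12\min\{\beta,\frac1{8d^2}\}$. Choose $\delta_0\in(0,\frac12]$ with $4s\delta_0\le\beta_1$. Choose an integer $j_0$ with $\beta j_0\ge\gamma+2s+2d+1$, and let $\eta=1/(4j_0)$. Let $\psi\ge0$ be a non-zero Schwartz function with $\supp\hat\psi\subset B_\eta$. Let $\chi\in C_c^\infty(B_r)$ be non-negative and equal to $1$ near $0$. We set
\[
\sigma_\pm=c_0N^{-\beta}\chi(x)\psi(Nx)(1\pm\cos Nx_1),\qquad q=\sigma_+-\sigma_-.
\]
For small $c_0$ and large $N$, scaling gives
\begin{equation}\label{eq:sizes}
\sigma_\pm\in\cS,\qquad\|\sigma_\pm\|_\infty\lesssim N^{-\beta},\qquad\|q\|\asymp N^{-\gamma},\qquad\|q\|_{L^1}\lesssim N^{-\gamma-d/2}.
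\end{equation}
We call a function \emph{negligible} if its supremum on $D\times\Omega$, or on the relevant part of the boundary, is $O(N^{-k})$ for every $k$. Up to a negligible error,
\[
\sigma_\pm=\sum_{n=-1}^1(\pm1)^na_n,\qquad a_n=2^{-|n|}c_0N^{-\beta}\psi(Nx)e^{inNx_1}.
\]

\subsection{Slowly varying data}
We use two classes of $N$-dependent functions. In both, the constants are uniform in $N$, $\eps$ and the normalized boundary datum.

A function $U$ is \emph{slow} if there are $C>0$ and $\delta\in(0,\frac12]$ such that $|\partial^\alpha_{x,v}U|\le C_\alpha N^{C+(1-\delta)|\alpha|}$ for all $\alpha$.

For compact $\Xi\subset\R^d$, the class $\cW(\Xi)$ consists of the functions $S$ on $\R^d\times\Omega$ such that $\supp\hat S(\cdot,v)\subset N\Xi$ and, for some $C$ and $\delta$ as above,
\[
|\partial_\xi^\alpha\partial_v^{\alpha'}\hat S|\le C_{\alpha,\alpha'}N^{C-\delta|\alpha|+(1-\delta)|\alpha'|}\qquad\text{for all }\alpha,\alpha'.
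\]
Given the support condition, this is equivalent, after changing $C$, to
\[
|\partial_v^{\alpha'}S|\le C_{\alpha',k}N^{C+(1-\delta)|\alpha'|}(1+N^\delta|x|)^{-k}\qquad\text{for all }\alpha',k.
\]
Each $x$-derivative of such an $S$ costs a factor $N$.

\begin{lem}\label{lem:slow}
If $f$ is slow on $\partial D$ and $S$ is slow on $\overline D\times\Omega$, then $u=u_0^f+GS$ is slow on $\overline{B_r}\times\Omega$.
\end{lem}
\begin{proof}
Subtracting a slow extension of $f$, we may assume that $f=0$. Then $\rho=\av u$ solves $\rho=\cP_0\rho+\eps^2\av{T_0S}$.

Let $V_1,\dots,V_k$ be smooth vector fields on $\overline D$ that are tangent to $\partial D$. For small $p\in\R^k$, let $\Phi_p$ be the composition of their flows at times $p_1,\dots,p_k$. Then $\rho_p=\rho\circ\Phi_p$ solves $\rho_p=\cP^p\rho_p+\phi_p$, where
\[
\cP^p(x,y)=\cP_0(\Phi_px,\Phi_py)\det D\Phi_p(y),\qquad \phi_p(x)=\eps^2\int_D\cP^p(x,y)\,S\Big(\Phi_py,\frac{\Phi_px-\Phi_py}{|\Phi_px-\Phi_py|}\Big)dy.
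\]
We have $|\partial_p^\alpha(\Phi_px-\Phi_py)|\lesssim|x-y|\lesssim|\Phi_px-\Phi_py|$. Consequently
\[
|\partial_p^\alpha\cP^p(x,y)|\lesssim\eps^{-1}|x-y|^{1-d}e^{-c|x-y|/\eps},\qquad|\partial_p^\alpha\phi_p|\lesssim N^{C+(1-\delta)|\alpha|}.
\]
So $\cP^p$ is a smooth family of operators on $L^\infty$ with bounded derivatives, and $\|(I-\cP^p)^{-1}\|\lesssim\eps^{-2}\lesssim N^{1-\delta}$. Differentiating the equation in $p$ gives $|V_1\cdots V_k\rho|\lesssim N^{C+(1-\delta)k}$, with $C$ independent of $k$.

For $z\in\overline{B_r}$ the function $\ell=\ell(z,v)$ is smooth, because rays from $z$ meet $\partial D$ transversally. Moreover,
\[
u(z,v)=\frac\ell\eps\int_0^1e^{-t\ell/\eps}(\rho+\eps^2S)(z-t\ell v,v)\,dt.
\]
Near $\partial D$ use coordinates $(y',y_d)$ with $y_d=\dist(\cdot,\partial D)$. For $t$ near $1$, the $y_d$-coordinate of $z-t\ell v$ is $1-t$ times a smooth positive function of $(t,z,v)$. Hence the $(z,v)$-derivatives of $\rho(z-t\ell v)$ are combinations, with smooth coefficients, of derivatives of $\rho$ along $\partial_{y'}$ and $y_d\partial_{y_d}$. These fields are tangent to $\partial D$. For $t$ away from $1$ the point stays in a compact subset of $D$, where all derivatives of $\rho$ are controlled. The claim follows.
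\end{proof}

Let $\cJ S=\eps^{-1}\av{(v\cdot n_x)GS}|_{\partial D}$. By Lemma~\ref{lem:bounds}, $G$ and $\cJ$ are uniformly bounded on $L^\infty$.

\begin{lem}\label{lem:W}
The following hold up to negligible errors.

\textup{(a)} If $U$ is slow on $\overline{B_r}\times\Omega$ and $|U|\lesssim N^C$ on $D\times\Omega$, then $a_nU\in\cW(n\be_1+\overline{B_{2\eta}})$.

\textup{(b)} If $S\in\cW(\Xi)$, then $a_nGS\in\cW(\Xi+n\be_1+\overline{B_{2\eta}})$.

\textup{(c)} If $S\in\cW(\Xi)$ and $0\notin\Xi$, then $\cJ S=0$.
\end{lem}
\begin{proof}
(a) Replacing $U$ by $\chi U$ changes $a_nU$ negligibly. So does applying to $\chi U$ a smooth Fourier cutoff to $|\xi|\le\eta N$, because $\chi U$ is slow. The resulting product lies in the stated class.

(b), (c) Use a smooth Fourier cutoff to write $S=S_1+S_2$, where $\hat S_1$ is supported in $|\xi|\le2N^{1-\delta/2}$ and $\hat S_2$ in $|\xi|\ge N^{1-\delta/2}$. Then $S_1$ is slow. If $0\notin\Xi$, it vanishes for large $N$. If $0\in\Xi$, its contribution to (b) is covered by Lemma~\ref{lem:slow} and (a).

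To treat $S_2$, define $\rho_2$ and $U$ on $\R^d$ by
\[
\hat\rho_2=\frac1{m(i\eps\xi)}\Big\langle\frac{\hat S_2}{1+i\eps v\cdot\xi}\Big\rangle,\qquad U=\eps^2T(S_2+\rho_2).
\]
Then $\av U=\eps^2\rho_2$ and $LU=\eps^2S_2$. On the support of $\hat S_2$ we have $\eps|\xi|\ge1$, so $|m|\gtrsim1$ by Lemma~\ref{lem:symbol}.

We claim that each $\xi$-derivative of $\av{\hat S_2\,g(v\cdot\xi)}$, where $g(t)=(1+i\eps t)^{-1}$, gains a factor $N^{-\delta/2}$. This is clear when the derivative falls on $\hat S_2$. When it falls on $g$, write
\[
|\xi|^2\partial_{\xi_j}=\xi_j\,\xi\cdot\partial_\xi+\sum_i\xi_i(\xi_i\partial_{\xi_j}-\xi_j\partial_{\xi_i}).
\]
The Euler field replaces $g$ by $tg'$, and all $(t\partial_t)^kg$ are bounded uniformly in $\eps$. On $g(v\cdot\xi)$, a rotation field in $\xi$ acts as minus the same rotation field in $v$, and we integrate by parts on $\Omega$. The total cost is $|\xi|^{-1}N^{1-\delta}\le N^{-\delta/2}$. This proves the claim. The same computation gives $|\partial^\alpha_\xi m(i\eps\xi)|\lesssim|\xi|^{-|\alpha|}$. It follows that $\rho_2\in\cW(\Xi)$ and then, in the same way, that $\av{vU}\in\cW(\Xi)$.

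By convexity, backward rays from $\Gamma_-$ stay outside $D$, where $S_2+\rho_2$ is $O(N^{-k})$ for every $k$. So $U|_{\Gamma_-}$ is negligible. By the maximum principle, $GS_2-U$ is negligible on $\overline D\times\Omega$. The flux $\av{vU}$ is negligible on $\partial D$ since it belongs to $\cW(\Xi)$. This proves (c).

Finally, $\hat U$ is supported in $N\Xi$. Differentiating the integral that defines $T$, and using $t\le|x|+|x-tv|$, gives
\[
|\partial_v^{\alpha'}U|\lesssim N^C(N^{1-\delta/2}+N|x|)^{|\alpha'|}.
\]
Since $a_n$ decays rapidly on the scale $1/N$, we obtain $a_nU\in\cW(\Xi+n\be_1+\overline{B_\eta})$. This proves (b).
\end{proof}

\begin{cor}\label{cor:slow}
With $P=P_{N^{1-\delta_0}}$, we have $\|(\Lambda_{\sigma_+}-\Lambda_{\sigma_-})P\|_{L^2\to L^2}\lesssim N^{-\gamma-2s-d/2-1}$.
\end{cor}
\begin{proof}
Let $f=Pf$ and $\|f\|\le1$. Then $f$ is slow and $\|f\|_\infty\lesssim N^d$. We have $u_\sigma^f=u_0^f-G\sigma u_\sigma^f$ and $(\Lambda_\sigma-\Lambda_0)f=-\cJ[\sigma u_\sigma^f]$. Iterating, and using \eqref{eq:sizes}, we get
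\[
(\Lambda_{\sigma_\pm}-\Lambda_0)f=\sum_{j=1}^{j_0}(-1)^j\sum_{n_1,\dots,n_j}(\pm1)^{n_1+\dots+n_j}\cJ\big[a_{n_j}Ga_{n_{j-1}}\cdots Ga_{n_1}u_0^f\big]+O(N^{d-\beta j_0})
\]
in $L^\infty(\partial D)$. Let $n=n_1+\dots+n_j$. The terms with $n$ even cancel in the difference. By Lemmas~\ref{lem:slow} and~\ref{lem:W}(a),(b), the bracket lies in $\cW(n\be_1+\overline{B_{2j\eta}})$ up to a negligible error. Since $2j\eta\le\frac12$, the terms with $n$ odd are negligible by Lemma~\ref{lem:W}(c).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:packet}}
We have $N^{-1}\le e^{-c_1/\eps}$ and $\fa$ is symmetric. By Corollary~\ref{cor:slow}, it therefore suffices to bound $\fa(f,g)$ when $Pf=Pg=0$.

\emph{Step 1: Reduction to the ballistic term.} For such $f$ we have $\|f\|_{H^{-1}}\lesssim N^{-1/2}\|f\|$. Also $|E_{\sigma_\pm}-1|\lesssim N^{-\beta}$. Lemma~\ref{lem:interior}(b) with $h=N^{-1/(4d)}$ shows that $\cB_{\sigma_\pm}f$ is $O(N^{-2\beta_1}\|f\|)$ in $L^2(D)$ and in $L^\infty(B_{2r})$. By \eqref{eq:char} and Lemma~\ref{lem:interior}(a),
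\[
\sup_{z\in B_r}\|(u^f_{\sigma_\pm}-b_0f)(z,\cdot)\|_{L^2(\Omega)}\lesssim N^{-\beta_1}\|f\|,\qquad\sup_{z\in B_r}\|b_0f(z,\cdot)\|_{L^2(\Omega)}\lesssim\|f\|.
\]
Let $I(f,g)=\int q\,\av{b_0f(z,v)\,b_0g(z,-v)}\,dz$. By \eqref{eq:aless} and \eqref{eq:sizes},
\[
|\fa(f,g)+I(f,g)|\lesssim N^{-\gamma-d/2-\beta_1}\|f\|\|g\|\lesssim N^{-\gamma-d/2-2s-\beta_1/2}\|f\|_{H^s}\|g\|_{H^s}.
\]
This is acceptable, because $N^{-\beta_1/2}\le e^{-c_1\beta_1/(2\eps)}$.

\emph{Step 2: The ballistic term.} For $z\in B_r$ and $y\in\partial D$, let $x(z,y)$ be the other endpoint of the chord through $y$ and $z$. It depends smoothly on $(z,y)$, it is a diffeomorphism in $y$, and $|x(z,y)-y|\ge c$. With a smooth Jacobian $\mathsf j$,
\[
I(f,g)=\int_{\partial D}g(y)\int q(z)\,\mathsf j(z,y)\,e^{-|x(z,y)-y|/\eps}f(x(z,y))\,dz\,dy.
\]
The Fourier transform of $\psi(z)\cos z_1$ vanishes near $\xi_1=0$. So for each integer $k\ge0$ there is a Schwartz function $\psi_k$ with $q=2c_0N^{-\beta-k}\chi\,\partial_1^k[\psi_k(Nz)]$. Integrating by parts $k$ times in $z_1$ gives, for all $f$ and $g$,
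\[
|I(f,g)|\lesssim e^{-c/\eps}N^{-\gamma-d/2-k}\|f\|_{H^k}\|g\|.
\]
By interpolation, this holds with $k$ replaced by $2s$. Since $I$ is symmetric, a second interpolation gives the same bound on $H^s\times H^s$. \qed

\section{Stability in the diffusive regime}\label{sec:diff}
\subsection{The flux determines the outgoing radiation}
\begin{prop}\label{prop:flux}
Let $S\in L^2$ be supported in $K\times\Omega$. Let $w=G_0S$ and $J=\eps^{-1}\av{(v\cdot n_x)w}|_{\partial D}$. Then
\[
\eps^{-1}\|w\|_{L^2(\Gamma_+)}\lesssim\eps^{-C}\|J\|_{H^{-s}}+e^{-c/\eps}\|S\|.
\]
\end{prop}
\begin{proof}
Let $\tau_0=\eta/\eps$, where $\eta\le\frac14$ will be fixed in Step 3. In Steps 1 and 2 the implicit constants do not depend on $\eta$. We may assume that $\tau_0\ge4$, since otherwise Lemma~\ref{lem:bounds} suffices. Put
\[
e_\zeta(x)=\exp\Big(\zeta\cdot x-\max_{y\in\overline D}\zeta\cdot y\Big),\qquad Y(\zeta)=\eps^{-1}\|e_\zeta w\|_{L^2(\Gamma_+)},\qquad \mathbb A=\{\tfrac12\tau_0\le|\zeta|\le\tau_0\}.
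\]
Then $e_\zeta\le e_{\zeta/4}\le1$ on $\overline D$, and $e_\zeta\le e^{-c|\zeta|}$ on $K$. Let $\rho=\av w$, extended by zero, and fix $\zeta\in\mathbb A$.

\emph{Step 1: Energy estimate.} Lemma~\ref{lem:energy} gives
\[
\|e_\zeta w^\perp\|^2+\eps^3Y(\zeta)^2\le5\eps^2\tau_0^2\|e_\zeta w\|^2+\eps^2\|e_\zeta S\|^2.
\]
Since $\eps\tau_0\le\frac14$, the part of the right-hand side containing $w^\perp$ can be absorbed. Thus
\begin{equation}\label{eq:step1}
\eps^{1/2}Y(\zeta)\lesssim\tau_0\|e_\zeta\rho\|+\|e_\zeta S\|.
\end{equation}

\emph{Step 2: Carleman estimate.} Choose coordinates with $\zeta=\tau\be_d$. For each $\xi'\in\R^{d-1}$, one of $\tau'=\tau$ and $\tau'=\tau/4$ satisfies $||\xi'|-\tau'|\ge\tau/4$. For this choice,
\[
|(\xi_d+i\tau')^2+|\xi'|^2|\gtrsim\tau^2+|\xi|^2\qquad\text{for all }\xi_d\in\R.
\]
Conjugation by $e^{\tau'x_d}$ turns $I-\cP$ into the multiplier $m(\eps(i\xi-\tau'\be_d))$. We apply Lemma~\ref{lem:symbol} for each $\xi'$, use $e_\zeta\le e_{\zeta/4}$ on $\supp\rho$, and integrate in $\xi'$. This gives
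\begin{equation}\label{eq:carl}
\|e_\zeta\rho\|\lesssim\sum_{\zeta'\in\{\zeta,\zeta/4\}}\Big(\|e_{\zeta'}(I-\cP)\rho\|+\eps^{-2}\|(\tau^2-\Delta)^{-1}e_{\zeta'}(I-\cP)\rho\|\Big).
\end{equation}

The function $T(\rho+\eps^2S)$ equals $w$ in $D$. Outside $D$ it equals $e^{-t/\eps}w(x,v)$ at the points $(x+tv,v)$ with $(x,v)\in\Gamma_+$ and $t>0$, and it vanishes elsewhere. Hence $(I-\cP)\rho=\eps^2\av{TS}-Z$, where
\[
\int Z\Psi=\int_{\Gamma_+}w(x,v)\int_0^\infty e^{-t/\eps}\Psi(x+tv)\,dt\,d\nu.
\]
The term $\eps^2\av{TS}$ contributes $O(\|e_{\zeta/4}S\|)$ to \eqref{eq:carl}. Also $\|e_{\zeta'}Z\|\lesssim\eps^{3/2}Y(\zeta')$.

We estimate the remaining norm by duality. Let $\Psi=e_{\zeta'}\phi$, where $\tau^2\|\phi\|+\tau\|\nabla\phi\|+\|\nabla^2\phi\|\lesssim1$. Integration by parts in $t$ gives
\begin{equation}\label{eq:Z}
\eps^{-2}\int Z\Psi=\int_{\partial D}J\Psi+\frac1\eps\int_{\Gamma_+}w\int_0^\infty e^{-t/\eps}\,v\cdot\nabla\Psi(x+tv)\,dt\,d\nu.
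\end{equation}
Each oriented line meets $\Gamma_+$ at most once. Hence $\int_{\Gamma_+}|g(x+tv)|^2d\nu\le2\|g\|\|\nabla g\|$ for $g\in H^1(\R^d)$. Applying this to $\tau\phi$ and $\nabla\phi$, we bound the last term in \eqref{eq:Z} by $C\eps\tau^{-1/2}Y(\zeta')$.

For the first term, split $\phi=\phi_1+\phi_2$ at frequency $1/\eps$. Then
\[
\|e_{\zeta'}\phi_1\|_{H^s(\partial D)}\lesssim\eps^{-C},\qquad \|\phi_2\|^2_{L^2(\partial D)}\lesssim\|\phi_2\|\,\|\phi_2\|_{H^1}\lesssim\eps^3.
\]
Since $\|e_{\zeta'}J\|\le Y(\zeta')$, this term is $\lesssim\eps^{-C}\|J\|_{H^{-s}}+\eps^{3/2}Y(\zeta')$. Inserting these bounds into \eqref{eq:carl} and \eqref{eq:step1}, we obtain
\begin{equation}\label{eq:contr}
Y(\zeta)\le C\eta^{1/2}Y(\zeta/4)+C\eps^{-C}\big(\|J\|_{H^{-s}}+e^{-c\eta/\eps}\|S\|\big).
\end{equation}

\emph{Step 3: Averaging over $\zeta$.} Fix $x\in\partial D$. The function $\zeta\mapsto\log e_\zeta(x)$ is superadditive, and by convexity of $D$ it vanishes on the ray $\R_+n_x$. So $e_{\zeta/4}(x)\le e_{\zeta/4+\zeta_x}(x)$, where $\zeta_x=\frac34\tau_0n_x$. The map $\zeta\mapsto\zeta/4+\zeta_x$ sends $\mathbb A$ into itself. Therefore
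\[
\int_{\mathbb A}Y(\zeta/4)^2\,d\zeta\le4^d\int_{\mathbb A}Y(\zeta)^2\,d\zeta.
\]
We square \eqref{eq:contr}, integrate over $\mathbb A$, and fix $\eta$ so small that the first term is absorbed. Finally, $e_\zeta(x)\ge e^{-\ell_D}$ when $|\zeta-\zeta_x|\le1$. Hence $\int_{\mathbb A}Y^2\gtrsim\eps^{-2}\|w\|^2_{L^2(\Gamma_+)}$, and the claim follows.
\end{proof}

\begin{cor}\label{cor:flux}
For $\sigma_1,\sigma_2\in\cS$,
\[
\|\cA_{\sigma_1}-\cA_{\sigma_2}\|\lesssim\eps^{-C_1}\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{H^s\to H^{-s}}+e^{-c/\eps}.
\]
\end{cor}
\begin{proof}
Let $t$ be the norm on the right. For any $F$, we have $u^F_{\sigma_1}-u^F_{\sigma_2}=G_0S$ with $S=\sigma_2u^F_{\sigma_2}-\sigma_1u^F_{\sigma_1}$. This source is supported in $K\times\Omega$, and $\|S\|\lesssim\|F\|$. Proposition~\ref{prop:flux}, applied to isotropic data $f$, gives
\[
|\fa(f,F)|\lesssim(\eps^{-C}t+e^{-c/\eps})\|f\|_{H^s}\|F\|.
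\]
By symmetry of $\fa$, this bounds the $H^{-s}$ norm of the flux of $u^F_{\sigma_1}-u^F_{\sigma_2}$ for general $F$. We conclude by applying Proposition~\ref{prop:flux} once more.
\end{proof}

\subsection{Complex geometrical optics solutions}
In this subsection $d\ge3$.

\begin{lem}\label{lem:cgo}
Let $\sigma\in\cS$, and let $\zeta\in\mathbb C^d$ satisfy $\zeta\cdot\zeta=0$ and $|\re\zeta|=\tau$, where $C\le\tau\le c/\eps$. Then $(L+\eps^2\sigma)U=0$ has a solution in $D\times\Omega$ of the form
\[
U=e^{\zeta\cdot x}\Big(\frac1{1+\eps v\cdot\zeta}+\mathsf r\Big),\qquad\|\mathsf r\|_{H^\gamma(D;L^2(\Omega))}\lesssim\frac1\tau.
\]
\end{lem}
\begin{proof}
Let $L_\zeta=e^{-\zeta\cdot x}Le^{\zeta\cdot x}$ and $a=(1+\eps v\cdot\zeta)^{-1}$. By Lemma~\ref{lem:symbol}, $L_\zeta a=m(\eps\zeta)=0$. So we must solve $L_\zeta\mathsf r=-\eps^2\sigma(a+\mathsf r)$.

Rotate so that $\re\zeta=\tau\be_1$, and take $R$ with $\overline D\subset B_R$. On the cube $(-\pi R,\pi R)^d$, expand in the functions $e^{ik\cdot x}$ with $k\in R^{-1}(\mathbb Z^d+\frac12\be_1)$. With $z=\eps(\zeta+ik)$, the equation $L_\zeta\mathsf r=S$ is solved by
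\[
\mathsf r_k=\frac{S_k+\rho_k}{1+v\cdot z},\qquad\rho_k=\frac1{m(z)}\Big\langle\frac{S_k}{1+v\cdot z}\Big\rangle.
\]
Here $|1+v\cdot z|\ge\frac12$ and $|\operatorname{Im}(z\cdot z)|=2\eps^2\tau|k_1|\ge\eps^2\tau/R$. By Lemma~\ref{lem:symbol}, $\eps^2L_\zeta^{-1}$ has norm $\lesssim1/\tau$ on the $L^2(\Omega)$-valued space $H^\gamma$ defined by this basis. Multiplication by $\sigma$ is bounded on that space because $\gamma>d/2$. A Neumann series gives $\mathsf r$.
\end{proof}

\begin{prop}\label{prop:log}
If $\sigma_1,\sigma_2\in\cS$ and $\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{H^s\to H^{-s}}\le t\le\frac12$, then $q=\sigma_1-\sigma_2$ satisfies $\|q\|\lesssim|\log t|^{-\gamma}+\eps^\gamma$.
\end{prop}
\begin{proof}
Let $C\le\tau\le c/\eps$ and $|\xi|\le\tau$. Choose orthonormal vectors $\be,\be'$ orthogonal to $\xi$, and put
\[
\zeta_{1,2}=-\tfrac i2\xi\pm\big(\tau\be+i\sqrt{\tau^2-|\xi|^2/4}\;\be'\big).
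\]
Let $U_j$ be the solution from Lemma~\ref{lem:cgo} for $(\sigma_j,\zeta_j)$, and let $F_j=U_j|_{\Gamma_-}$.

\emph{Step 1: We show that $|\fa(F_1,F_2)|\lesssim e^{C\tau}(t^c+e^{-c/\eps})$.} We have $\|F_j\|\lesssim e^{C\tau}$. If $t\le\eps^{2C_1}$, the claim follows from Corollary~\ref{cor:flux}.

Otherwise $\eps\le t^{1/(2C_1)}$. Since $U_j^\perp=-\eps v\cdot\nabla U_j-\eps^2\sigma_jU_j$ and $\gamma>\frac32$, the trace theorem gives
\[
\|U_j^\perp\|_{L^2(\Gamma_-)}\lesssim\eps e^{C\tau},\qquad\|\av{U_j}\|_{H^1(\partial D)}\lesssim e^{C\tau}.
\]
We replace $F_j$ by the isotropic datum $P_\lambda\av{U_j}$. By \eqref{eq:compare}, this gives $|\fa(F_1,F_2)|\lesssim e^{C\tau}(\lambda^{2s}t+\eps+\lambda^{-1})$. Take $\lambda=t^{-1/(2s+1)}$.

\emph{Step 2: Conclusion.} On $K$ we have $\av{U_1\check U_2}=e^{-i\xi\cdot x}(c_\xi+p_\xi(x))$. The constant satisfies $|c_\xi|=1+O(\eps\tau)\ge\frac12$. Since $H^\gamma$ is an algebra, we may take $\|p_\xi\|_{H^\gamma(\R^d)}\lesssim1/\tau$. By \eqref{eq:aless} and the Cauchy--Schwarz inequality,
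\[
|\hat q(\xi)|\lesssim e^{C\tau}(t^c+e^{-c/\eps})+\frac1\tau\Big(\int(1+|\xi'|)^{-2\gamma}|\hat q(\xi-\xi')|^2d\xi'\Big)^{1/2}.
\]
We take the $L^2$ norm over $|\xi|\le\tau$, using $2\gamma>d$, and we use the $H^\gamma$ bound for $|\xi|>\tau$. This gives
\[
\|q\|\lesssim e^{C\tau}(t^c+e^{-c/\eps})+\tau^{-1}\|q\|+\tau^{-\gamma}.
\]
For large $\tau$ the middle term is absorbed. Choose $\tau=c'\min\{|\log t|,1/\eps\}$ with $c'$ small. If this $\tau$ is too small for the argument to apply, the claim follows from $\|q\|\le2M$.
\end{proof}

\section{Stability in the transport regime}\label{sec:transport}
In this section $\sigma_1,\sigma_2\in\cS$ and $q=\sigma_1-\sigma_2$. We will use the interpolation inequality
\begin{equation}\label{eq:interp}
\|q\|\lesssim\|q\|_{H^{-1/2}}^{\gamma/(\gamma+1/2)}.
\end{equation}

\subsection{Resolved data}
\begin{prop}\label{prop:resHolder}
We have $\|q\|\lesssim(e^{\ell_D/\eps}\|\cA_{\sigma_1}-\cA_{\sigma_2}\|)^{\theta_0}$.
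\end{prop}
\begin{proof}
Let $F$ have norm one and concentrate at a point of $\Gamma_-$, with velocities in a cap $V$. Then $\|\av{b_{\sigma_j}F}\|\lesssim\mu(V)^{1/2}$. So, for fixed $\eps$, the scattered part of \eqref{eq:char} tends to zero in $L^2(\Gamma_+)$ as $V$ shrinks. Only the ballistic part remains. On every chord this gives
\[
\|\cA_{\sigma_1}-\cA_{\sigma_2}\|\ge\eps^{-1}e^{-\ell_D/\eps}|E_{\sigma_1}-E_{\sigma_2}|\gtrsim e^{-\ell_D/\eps}|Xq|.
\]
We conclude by \eqref{eq:xray} and \eqref{eq:interp}.
\end{proof}

\subsection{Averaged data}
\begin{prop}\label{prop:avHolder}
There is a set $\mathcal E$ as in Theorem~\ref{thm:upper}\textup{(ii)} such that, for $\eps\notin\mathcal E$ and $M\le M_\eps$,
\[
\|q\|\le C_\eps\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{H^s\to H^{-s}}^\theta.
\]
\end{prop}
\begin{proof}
Put $\lambda=1/\eps$ and assume $M\le1$. In this proof constants may depend on $\eps$, but not on $M$. Let $\Sigma=\partial D\sqcup D$, with surface measure on $\partial D$ and Lebesgue measure on $D$. Let $\mathsf R_\sigma f=(f,\lambda\av{u^f_\sigma})\in L^2(\Sigma)$. For $p,p'\in\Sigma$ put
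\[
\kappa(p,p')=\frac{\iota(p,p')\,\iota(p',p)}{|\Omega|\,|p-p'|^{d-1}},\qquad\iota(p,p')=\begin{cases}1&\text{if }p\in D,\\|n_p\cdot(p-p')|/|p-p'|&\text{if }p\in\partial D.\end{cases}
\]
We insert \eqref{eq:char} into \eqref{eq:aless} and use
\[
\int_{[p,p']}q(z)E_{\sigma_1}(p,z)E_{\sigma_2}(z,p')\,dz=\bar E(p,p')\,Xq(p,p'),\qquad \bar E=\int_0^1E_{(1-t)\sigma_2+t\sigma_1}\,dt.
\]
This gives
\begin{equation}\label{eq:T}
-\fa(f,g)=\iint_{\Sigma\times\Sigma}\kappa\,e^{-\lambda|p-p'|}\,\bar E\;Xq\;\mathsf R_{\sigma_1}f(p)\,\mathsf R_{\sigma_2}g(p')\,dp\,dp'.
\end{equation}
Freeze $\sigma_1,\sigma_2$ in $\bar E$ and $\mathsf R_{\sigma_j}$, and let $q$ vary. Then the right-hand side is the bilinear form of an operator $\cT(\sigma_1,\sigma_2)q$ on $L^2(\partial D)$, which is linear in $q$. Let $\mathcal H$ be the closure in $H^{-1/2}(\R^d)$ of the $H^\gamma$ functions supported in $K$. We identify Hilbert--Schmidt operators with their kernels in $\mathrm{HS}=L^2(\partial D\times\partial D)$.

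\emph{Step 1: Boundedness from $\mathcal H$ to $\mathrm{HS}$.} Let $Q_v(z)=\int_0^\infty q(z-tv)\,dt$. For $z\in D$ we may insert a smooth cutoff in $t$. The resulting multiplier is $O((1+|v\cdot\xi|)^{-1})$, and $\av{(1+|v\cdot\xi|)^{-2}}\lesssim(1+|\xi|)^{-1}$. Hence $\av{\|Q_v\|^2_{L^2(D)}}\lesssim\|q\|^2_{\mathcal H}$. If $v$ is the direction of $p'-p$, then $Xq(p,p')=Q_v(p')-Q_v(p)$. Polar coordinates and \eqref{eq:xray} now give
\begin{equation}\label{eq:trunc}
\iint_{\Sigma\times\Sigma}\kappa|Xq|^2\lesssim\|q\|_{\mathcal H}^2.
\end{equation}

Split \eqref{eq:T} at $|p-p'|=\delta<\frac12\dist(K,\partial D)$. In the far part $\kappa$ is bounded, so this part is bounded from $\mathcal H$ to $\mathrm{HS}$ by \eqref{eq:trunc}. In the near part, $p$ and $p'$ lie in a fixed compact set $K_1\subset D$. By Lemma~\ref{lem:interior}, $f\mapsto\mathsf R_\sigma f(p)$ is a uniformly bounded functional on $L^2(\partial D)$ for $p\in K_1$. So the near part has $\mathrm{HS}$ norm
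\[
\lesssim\iint_{K_1\times K_1,\,|p-p'|<\delta}\kappa|Xq|\lesssim\delta^{1/2}\|q\|_{\mathcal H}.
\]
We have $|\bar E-1|\lesssim M$. The difference $\rho=\av{u_\sigma^f-u_0^f}$ solves $\rho=\cP_0\rho+(\cP_\sigma-\cP_0)\av{u_\sigma^f}+(\cB_\sigma-\cB_0)f$. By Lemma~\ref{lem:interior}, $\mathsf R_\sigma-\mathsf R_0$ is therefore $O(M)$ as a map into $L^2(\Sigma)$ and into $L^\infty(K_1)$. It follows that
\begin{equation}\label{eq:pert}
\|\cT(\sigma_1,\sigma_2)-\cT(0,0)\|_{\mathcal H\to\mathrm{HS}}\lesssim M.
\end{equation}

\emph{Step 2: Compactness.} Write $\cT(0,0)q=e^{-\lambda|x-y|}\kappa Xq+\cC_\lambda q$, where the first term is the contribution of $\partial D\times\partial D$. We claim that $\cC_\lambda:\mathcal H\to\mathrm{HS}$ is compact.

The near part has norm $O(\delta^{1/2})$, so it suffices to treat the far part. By Lemma~\ref{lem:interior}(b), the interior component $\lambda(I-\cP_0)^{-1}\cB_0$ of $\mathsf R_0$ is compact. We may thus replace it by a finite-rank operator with range in $C_c^\infty(D)$. The contribution of $D\times D$ then has finite rank as a function of $q$. The mixed contributions are finite sums of maps
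\[
q\mapsto\int_D\phi(p)\,\kappa(p,y)e^{-\lambda|p-y|}Xq(p,y)\,dp=\int_D q(z)\,\kappa(z,y)\int_{|z-y|}^\infty\phi\Big(y+t\frac{z-y}{|z-y|}\Big)e^{-\lambda t}\,dt\,dz,
\]
with $\phi\in C_c^\infty(D)$. Their kernels are smooth in $(z,y)\in D\times\partial D$. So they are compact from $\mathcal H$ to $L^2(\partial D)$, and the claim follows.

\emph{Step 3: Generic injectivity.} The operators $\cP_0$ and $\cB_0$ are entire functions of $\lambda$, and $I-\cP_0$ is invertible for $\lambda\ge0$. Hence $\mathsf R_0$ is holomorphic on a connected complex neighbourhood of $[0,\infty)$. By the iteration in Lemma~\ref{lem:interior}(a), this also holds for $\mathsf R_0$ as a map into $L^\infty(K_1)$. Thus $\cC_\lambda$ is a holomorphic family of compact operators, and it vanishes at $\lambda=0$.

On chords that meet $K$ we have $\kappa\asymp1$. By \eqref{eq:xray}, the map $\kappa X:\mathcal H\to\mathrm{HS}$ has a bounded left inverse $X^\dagger$. By the analytic Fredholm theorem,
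\[
X^\dagger e^{\lambda|x-y|}\cT(0,0)=I+X^\dagger e^{\lambda|x-y|}\cC_\lambda
\]
is invertible for all $\lambda\ge0$ outside a locally finite set. Let $\mathcal E$ be the corresponding set of values of $\eps$. For $\eps\notin\mathcal E$ we have $\|\cT(0,0)q\|_{\mathrm{HS}}\gtrsim\|q\|_{\mathcal H}$.

\emph{Step 4: The exponent.} Let $\Pi_N$ be the projection $k\mapsto P_NkP_N$ on $\mathrm{HS}$. By compactness, $\|(I-\Pi_N)\cC_\lambda\|\to0$ as $N\to\infty$.

On the manifold of lines, derivatives of order $j$ of $Xq$ are combinations, with smooth coefficients, of the transforms $X(z^\alpha\partial^{\alpha'}q)$ with $|\alpha'|\le j$. By \eqref{eq:xray} and interpolation, $X$ therefore gains half a derivative on functions supported in $K$. The endpoints of a chord are smooth coordinates near the lines that meet $K$. Hence the kernel $e^{-\lambda|x-y|}\kappa Xq$ is bounded in $H^{\gamma+1/2}(\partial D\times\partial D)$, and its image under $I-\Pi_N$ is $O(N^{-\gamma-1/2})$.

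Let $t=\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{H^s\to H^{-s}}$. Weyl's law gives $\operatorname{rank}P_N\lesssim N^{d-1}$. Combining the above with \eqref{eq:pert} and Step 3, we find for small $M$ and large $N$ that
\[
\|q\|_{H^{-1/2}}\lesssim\|\Pi_N(\Lambda_{\sigma_1}-\Lambda_{\sigma_2})\|_{\mathrm{HS}}+N^{-\gamma-1/2}\lesssim N^{2s+(d-1)/2}\,t+N^{-\gamma-1/2}.
\]
If $t=0$, let $N\to\infty$. If $t>0$ is small, take $N=t^{-1/(\gamma+2s+d/2)}$; then \eqref{eq:interp} gives $\|q\|\lesssim N^{-\gamma}=t^\theta$. For larger $t$ the claim is trivial.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}--\ref{thm:res}}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=2s+d/2$. We claim that for every integer $N\ge1$ there is a pair in $\cS$ at $L^2$ distance $\gtrsim N^{-\gamma}$ whose data differ by at most
\begin{equation}\label{eq:pair}
C\big(e^{-cN}+e^{-c/\eps}N^{-\gamma-\alpha}\big).
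\end{equation}
Let $c_2$ be the constant in the exponential of Proposition~\ref{prop:rot}. Put $c_1=c_2/(2\alpha)$, and let $N_0$ be as in Proposition~\ref{prop:packet}. There are three cases.
\begin{itemize}
\item If $N\le\max\{N_0,1/\eps\}$, Proposition~\ref{prop:rot} and \eqref{eq:compare} give the bound $Ce^{-c_2N}$.
\item If $1/\eps<N\le e^{c_1/\eps}$, they give the bound $CN^{-\gamma}e^{-c_2/\eps}\le Ce^{-c_2/(2\eps)}N^{-\gamma-\alpha}$.
\item In the remaining case Proposition~\ref{prop:packet} applies.
\end{itemize}
This proves the claim. Given $t\le\frac12$, choose
\[
N=\Big\lceil C'\max\big\{|\log t|,\ (e^{c/\eps}t)^{-1/(\gamma+\alpha)}\big\}\Big\rceil.
\]
For large $C'$, the quantity \eqref{eq:pair} is at most $t$. Hence $\omega_\eps(t)\gtrsim N^{-\gamma}$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The bound in (i) is Proposition~\ref{prop:log}. If $t\ge e^{-c/\eps}$, then $\eps\le c/|\log t|$ and $e^{c/\eps}t\ge1$. So the two-sided estimate follows from this bound and Theorem~\ref{thm:main}. Part (ii) is Proposition~\ref{prop:avHolder}.
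\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Proposition~\ref{prop:rot} gives \eqref{eq:pair} for the resolved data with $\alpha=\frac12$. The lower bound follows by the same choice of $N$.

The H\"older upper bound is Proposition~\ref{prop:resHolder}. If $|\log t|\ge2\ell_D/\eps$, it gives $\omega_\eps^{\rm res}(t)\lesssim t^{\theta_0/2}\lesssim|\log t|^{-\gamma}$. Otherwise $\eps\lesssim1/|\log t|$, and the logarithmic bound follows from \eqref{eq:compare} and Proposition~\ref{prop:log} with $s=0$.
\end{proof}

\end{document}
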